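\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\HM}{H_{\mathcal M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{Motivic cohomology is generated in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper concerns the Leray spectral sequence of the map from a smooth projective variety $Y$ to its ground field $k\subseteq\C$. Formed in Nori's category of motives, it breaks a rational motivic cohomology class $\xi\in \HM^j(Y,\Q(n))$ into higher regulators
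$$r_i(\xi)\in \Ext^i(\Q,H^{j-i}(Y)(n)).$$
For $i=1$ this is an extension of Abel--Jacobi type. Very little is known about the others. We prove that {\em every $r_i(\xi)$ with $i\ge 2$ is a Yoneda product of $i$ ordinary extensions between pure motives}. The underlying statement is about cycles: every higher Chow class on $Y$ is the image, under an algebraic correspondence, of a compactly supported class of degree $d+1$ on a smooth affine variety of dimension $d$ (theorem~\ref{thm:main}). There is no restriction on $Y$ or $k$, and no conjecture is used.

The same method gives control of all relations among these generators. The unconditional form of this is theorem~\ref{thm:mixed}. We deduce that if the realization from Voevodsky's motives to Nori's is full, as it is conjectured to be, then {\em the $\Ext$ algebra of the category of mixed motives is Koszul} (theorem~\ref{thm:koszul}). We have not been able to remove the hypothesis of fullness from this last result. It is used nowhere else.

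Arapura \cite{A1} showed that the Leray spectral sequence of a projective map is motivic by trading it for a filtration of an affine variety. The theory of motivic sheaves which this suggested has since been constructed \cite{A2,IM,T}, but its $\Ext$ groups remain obscure. With finite coefficients, the norm residue theorem \cite{V2} says that the corresponding algebra is generated in degree one. Positselski and Vishik \cite{PV,P1,P2} brought out the role of the Koszul property in this setting. With rational Tate coefficients no such generation is expected, apart from the Milnor $K$-groups. Our results say that it is restored once all pure motives are allowed as coefficients.

Two kinds of cases were known. For ordinary cycles, where $j=2n$, the factorization is a formal consequence of weights (lemma~\ref{lemma:weights}), and Green \cite{Gr} used a factorization of this type to define his second Abel--Jacobi map. Symbols give generators for higher zero-cycles on products of curves \cite{KY}. For $j<2n$ weights do not force anything, and we know of no earlier general result.

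The idea of the proof is to regard $\xi$ as a family of zero-cycles on $Y$, parametrized by an affine normal crossing model of a sphere. After adjusting the family, we extend it to a smooth affine variety with one more dimension, and then apply the affine vanishing theorem. The tools have a long history. The adjustment follows Kleiman's smoothing of Chern classes \cite{Kl}, and the extension uses the theorems of Jouanolou \cite{Jo} and Elkik \cite{El}. The smoothness of the moduli of finite local complete intersections was exploited in a similar way in \cite{EHKSY}. For the lifting of zero-cycles over a local base, see \cite{Ko,BK}. The appearance of higher Chow classes as specializations of ordinary cycles is the subject of \cite{dA}. The last section spells out the simplest case, and can be read first.

\section{Preliminaries}

We fix a subfield $k\subseteq\C$. Varieties are quasiprojective over $k$ and may be reducible. All motives have rational coefficients.

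Let $DM$ be Voevodsky's category of geometric motives \cite{V1}, and let $M(X)$ be the (covariant) motive of a variety $X$, which may be singular. Put $K\langle p\rangle=K(p)[2p]$ and $\HM^j(X,\Q(n))=\Hom(M(X),\Q(n)[j])$. If $Y$ is smooth projective of pure dimension $e$, then
\begin{equation}\label{eq:dual}
\Hom(M(X),M(Y))=\HM^{2e}(X\times Y,\Q(e)).
\end{equation}
A Chow motive is a summand of some $M(Y)\langle p\rangle$ with $Y$ smooth and projective. Let $DM_{[-r,0]}$ be the closure under extensions and summands of the objects $P[-j]$, where $P$ is a Chow motive and $0\le j\le r$. Let $DM_{\le0}$ be the union over $r$. By the Gysin triangle it contains $M(W)\langle p\rangle$ for all smooth $W$. By Bondarko's theory of weights \cite{B}, $DM_{[0,0]}$ consists of the Chow motives, and for $r>0$ each $K\in DM_{[-r,0]}$ lies in a triangle
\begin{equation}\label{eq:wt}
K'\to K\to P\to K'[1]
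\end{equation}
with $P$ a Chow motive and $K'[1]\in DM_{[-r+1,0]}$.

Let $\N$ be the Tannakian category of Nori motives over $k$, with unit $\Q$, and let $D=D^b(\N)$. We write $H_b(X)$ and $H^b(X)$ for the homology and cohomology of $X$ as objects of $\N$. We use the following facts \cite{A2}, \cite[chapter 10]{HMS}, \cite{CG}.
\begin{enumerate}
\item Objects of $\N$ have an exact weight filtration, compatible with tensor products and lifting that of Hodge theory. Pure motives are semisimple, and they are the summands of the motives $H_b(Y)(p)$ with $Y$ smooth and projective.
\item There is a triangulated tensor functor $R:DM\to D$ such that $H^{-b}RM(X)=H_b(X)$.
\end{enumerate}
An object $K\in D$ has weights $\le w$ if $H^j(K)$ has weights $\le w+j$ for all $j$, and likewise for $\ge w$. The functor $R$ takes $DM_{\le 0}$ to objects of weights $\le0$. If $Y$ is smooth and projective, $RM(Y)$ is the sum of its shifted cohomology objects by hard Lefschetz \cite{D}. Any such splitting defines the components $r_i(\xi)$ of $R(\xi)$, and our statements hold for every choice.

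Take the Betti realization of the associated weight graded object as fiber functor on $\N$. The Tannaka group is then $G=U\rtimes G_0$, where $G_0$ is the proreductive group of pure motives and $U$ is prounipotent. The ring $C=\OO(U)=\OO(G/G_0)$ has weights $\ge0$, and its weight zero part is $\Q$. The {\em $\Ext$ algebra} of $\N$ is
$$E=H^*(U,\Q)=\bigoplus E^i_w,$$
where $i$ is the degree and $w$ the weight. For pure motives $A,B$ we have
$$\Ext^i(A,B)=\Hom_{G_0}(A,E^i\otimes B).$$
The reduced cobar complex shows that if a representation $L$ of $G$ has weights $\ge w$, then
\begin{equation}\label{eq:cobar}
H^i(U,L)\text{ has weights }\ge w+i.
\end{equation}
It also shows that the diagonal subalgebra $\Lambda=\bigoplus E^i_i$ is generated by $E^1_1$. This yields the following well known statement (compare \cite[2.1]{AK}).

\begin{lemma}\label{lemma:weights}
If $A$ has weights $\le a$ and $B$ has weights $\ge b$, then $\Ext^i(A,B)=0$ for $i>a-b$. If they are pure of weights $a$ and $b$, and $i=a-b\ge1$, then every element of $\Ext^i(A,B)$ is a product of $i$ extensions between pure motives of consecutive weights.
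\end{lemma}

A sum of such products is again one, since we can take direct sums of the intermediate motives.

\begin{lemma}\label{lemma:bottom}
Suppose that $B\in D$ has weights $\le-m<0$, and that $H^j(B)=0$ for $j<-1$. Then every morphism $\Q\to B$ factors through $H^{-1}(B)[1]$, and $H^{-1}(B)$ has weights $\le -m-1$.
\end{lemma}

\begin{proof}
The obstruction lies in $\Hom(\Q,\tau_{\ge0}B)=\Hom(\Q,H^0(B))$. This vanishes because $H^0(B)$ has negative weights.
\end{proof}

\section{\'Etale neighborhoods}

By a neighborhood of a closed subscheme $Z$ of an affine variety $V$, we mean an \'etale map $W\to V$, with $W$ affine, which is an isomorphism over $Z$. We regard $Z$ as a subscheme of $W$. Two neighborhoods are dominated by their fiber product.

\begin{thm}\label{thm:extend}
Let $Z$ be a divisor with simple normal crossings in a smooth affine variety $V$, and let $Y$ be smooth and projective. Then every morphism $M(Z)\to M(Y)$ extends to $M(W)$ for some neighborhood $W$ of $Z$.
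\end{thm}

The morphisms which extend form a $\Q$-subspace, so it suffices to treat a spanning set. We can assume that $Y$ is connected of dimension $e$. Since $M(Y)$ is a summand of $M(Y\times\PP^1)$, we can also assume that $e\ge1$.

\begin{lemma}\label{lemma:K0}
The space $\HM^{2e}(Z\times Y,\Q(e))$ is spanned by the classes $ch_e(\E)$ of vector bundles $\E$ on $Z\times Y$.
\end{lemma}

\begin{proof}
Put $S=Z\times Y$. The Chern character identifies the space in question with the Adams eigenspace $KH_0(S)_\Q^{(e)}$ of homotopy $K$-theory \cite{H,CD}. So we have to lift this eigenspace to $K_0(S)_\Q$.

For a theory $\Phi$, let $\F_\Phi$ be the homotopy fiber of the map from $\Phi$ to its cdh hypercohomology. Then $\F_K$ is the fiber of $K\to KH$ \cite{H}. A theorem of Corti\~nas, Haesemeyer and Weibel gives $\F_K\simeq\F_{HC}[1]$, with the eigenspace of index $e$ corresponding to that of index $e-1$ (\cite[1.6]{CHW1}, \cite{CHW2}; see also \cite[\S1]{CHWW}). Here cyclic homology, Hochschild homology and differential forms are taken over $\Q$. The obstruction to lifting therefore lies in
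$$\pi_{-2}\F_{HC}^{(e-1)}(S).$$

Let $S'\subseteq S$ be an affine open set, with components $S'_\alpha$. The complex $\F_{HH}^{(i)}(S')$ is the fiber of
$$HH^{(i)}(S')\to R\Gamma_{cdh}(S',\Omega^i)[i].$$
The source has no homotopy below degree $i$, and its homotopy in degree $i$ is $\Omega^i(S')$. On smooth varieties the cdh and Zariski cohomology of $\Omega^i$ agree \cite[\S2]{CHW1}. So by descent for closed covers, $R\Gamma_{cdh}(S',\Omega^i)$ is the complex
$$\bigoplus_\alpha\Omega^i(S'_\alpha)\to\bigoplus_{\alpha<\beta}\Omega^i(S'_\alpha\cap S'_\beta)\to\cdots$$
This is exact in positive degrees, and $\Omega^i(S')$ maps onto its $H^0$. Indeed, both assertions are \'etale local, so they can be checked for a union of coordinate hyperplanes. There the complex splits according to monomial forms, and each monomial contributes the cochain complex of a simplex.

Thus $\F_{HH}^{(i)}(S')$ has no homotopy below degree $i$. By the triangle
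$$\F_{HH}^{(i)}\to\F_{HC}^{(i)}\to\F_{HC}^{(i-1)}[2]$$
and induction on $i$, the same holds for $\F_{HC}^{(i)}(S')$.

Since $Z$ is affine and $Y$ is projective of dimension $e$, $S$ is covered by $e+1$ affine open sets. By Zariski descent, $\F_{HC}^{(e-1)}(S)$ has no homotopy below degree $(e-1)-e=-1$. Hence the obstruction group is zero.
\end{proof}

Fix a very ample line bundle on $Y$, and write $\E(t)$ for the corresponding twists.

\begin{lemma}\label{lemma:finite}
If $\E$ is a vector bundle of rank $e$ on $Z\times Y$, then for all large $t$ the bundle $\E(t)$ has a section whose zero scheme is finite over $Z$.
\end{lemma}

\begin{proof}
Let $N=\dim Z+1$. Some twist of $\E$ is generated by finitely many sections. Multiplying them by sections of $\OO_Y(t')$, $t'\ge N-1$, we obtain for all large $t$ a finite dimensional space $\Sigma$ of sections of $\E(t)$ taking arbitrary values at any $N$ distinct points of any geometric fiber of $Z\times Y\to Z$.

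Choose $eN$ hyperplane sections of $Y$ such that no $e+1$ of them meet, and let $H$ be their union. A complete curve in a geometric fiber meets each of them, so it contains at least $N$ distinct points of $H$. Consider the variety of tuples $(s,z,y_1,\ldots,y_N)$, where $s\in\Sigma$, $z\in Z$, the $y_j\in H$ are distinct, and $s(z,y_j)=0$ for all $j$. Its dimension is at most
$$\dim\Sigma+\dim Z+N(e-1)-Ne=\dim\Sigma-1.$$
So the zero scheme of a general $s\in \Sigma$ contains no curve in any fiber. Being proper over $Z$, it is finite.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:extend}]
We identify morphisms with cohomology classes by (\ref{eq:dual}). The class $c_e(\E^{\oplus r})$ is a polynomial in $r$ whose linear coefficient is $(-1)^{e-1}(e-1)!\,ch_e(\E)$. By lemma~\ref{lemma:K0}, it is therefore enough to extend the classes $c_e(\E)$.

After adding trivial bundles, $\E$ has constant rank $\rho\ge e$. The top Chern class of $\E\boxtimes\OO(1)$ on $Z\times Y\times\PP^{\rho-e}$ is a morphism $M(Z)\to M(Y\times\PP^{\rho-e})$. Its composition with the projection to $M(Y)$ is $c_e(\E)$. Replacing $Y$ by $Y\times\PP^{\rho-e}$, we reduce to the case where $\E$ has rank $e$.

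Next, $c_e(\E(t))$ is a polynomial in $t$, so $c_e(\E)$ is a linear combination of its values at large $t$. By lemma~\ref{lemma:finite} we can therefore assume that $\E$ has a section whose zero scheme $\zeta$ is finite over $Z$.

The scheme $\zeta$ is locally defined by $e$ equations in a smooth $Z$-scheme of relative dimension $e$, and its fibers are finite. Hence it is flat over $Z$, its fibers are local complete intersections, and the Koszul complex of the section resolves $\OO_\zeta$. The last fact gives
$$ch_e(\OO_\zeta)=c_e(\E).$$
Let $\cH$ be the open subscheme of the Hilbert scheme of $Y$ parametrizing finite local complete intersections, of length at most the largest degree of $\zeta$ over $Z$. It is quasiprojective. It is smooth, because the obstructions lie in $H^1$ of the normal bundle of a finite scheme. Let $a:Z\to\cH$ classify $\zeta$, and let $\Xi\subset\cH\times Y$ be the universal subscheme. The class $ch_e(\OO_\Xi)$ is a morphism $M(\cH)\to M(Y)$. Since $\Xi$ is flat over $\cH$, its composition with $M(a)$ is $ch_e(\OO_\zeta)$.

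It remains to extend $a$. By \cite[1.5]{Jo}, there is a torsor $\cH'\to\cH$ under a vector bundle with $\cH'$ affine. As $Z$ is affine, $a$ lifts to $\cH'$. Finally, a map from $Z$ to a smooth affine variety extends to some neighborhood of $Z$ in $V$ (\cite{El}, \cite[Tag 07M7]{St}).
\end{proof}

\section{Main theorem}

\begin{thm}\label{thm:main}
Let $Y$ be a connected smooth projective variety of dimension $e$, and let
$$\xi\in\HM^{2n-m}(Y,\Q(n))=CH^n(Y,m)_\Q,\qquad m\ge1.$$
Put $p=\max(e-n,0)$ and $d=2p+m+1$.
\begin{enumerate}
\item There exist a smooth projective variety $X$ of pure dimension $d$, a dense affine open set $W\subset X$, a class $\eta\in\HM^{d+1}(X,\Q(d-p))$ coming from the motivic cohomology of $W$ with compact support, and a cycle $\Gamma\in CH^*(X\times Y)_\Q$, such that
$$\xi=\Gamma_*\eta.$$
\item There exist a pure motive $A$ of weight $-m-1$ and a class $u\in\Ext^1(\Q,A)$ such that, for every $i\ge1$,
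$$r_i(\xi)=\gamma_i\circ u\quad\text{for some}\quad\gamma_i\in\Ext^{i-1}(A,H^{2n-m-i}(Y)(n)).$$
For $i\ge2$, $\gamma_i$ is a product of $i-1$ extensions between pure motives of consecutive weights.
\end{enumerate}
\end{thm}

\begin{cor}
For every motivic cohomology class $\xi$ on a smooth projective variety and every $i\ge1$, $r_i(\xi)$ is a product of $i$ extensions between pure motives. The same factorization holds after applying any exact functor on $\N$, such as the realization in $l$-adic Galois representations.
\end{cor}

The case $m=0$ of the corollary is lemma~\ref{lemma:weights}. The groups $\Lambda^i$ are the expected home of the graded pieces of the Bloch--Beilinson filtration on ordinary Chow groups. The theorem shows that a bound on them controls all of $K$-theory.

\begin{cor}
If $\Lambda^{c+1}=0$, then $r_i(\xi)=0$ for all $\xi$ and all $i>c+1$.
\end{cor}

The proof of the theorem has three steps.
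\begin{enumerate}
\item[A)] We realize $\xi$ as a morphism $M(Z)\to M(Y)$, where $Z$ is affine of dimension $d-1$ with normal crossings.
\item[B)] We extend it to a neighborhood $W$, and then to a compactification.
\item[C)] We read off (2) from the vanishing of $H_b(W)$ for $b>d$.
\end{enumerate}

Let $\Theta$ be the complement of the diagonal in $\PP^1\times\PP^1$. This is an affine surface fibered in affine lines over $\PP^1$, so $M(\Theta)=\Q\oplus\Q\langle1\rangle$. Let $\partial\Delta^{m+1}$ be the union of the faces of the algebraic simplex $\Delta^{m+1}\cong\Aff^{m+1}$. By descent for closed covers, its motive is $\Q\oplus\Q[m]$.

\begin{proof}[Proof of theorem \ref{thm:main}]
By duality, $\xi$ is a morphism $\Q\langle e-n\rangle[m]\to M(Y)$. Put $q=\max(n-e,0)$, so that $p-q=e-n$. Then we can view $\xi$ as a morphism
$$\Q\langle p\rangle[m]\to M(Y)\langle q\rangle,$$
whose target is a summand of $M(Y\times\PP^q)$. Its source is a summand of $M(Z)$, where
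$$Z=\partial\Delta^{m+1}\times\Theta^p\ \subset\ V=\Delta^{m+1}\times\Theta^p.$$
Note that $\dim V=d$. Theorem~\ref{thm:extend} gives a neighborhood $W$ of $Z$ and a factorization of $\xi$ as
\begin{equation}\label{eq:factor}
\Q\langle p\rangle[m]\to M(W)\to M(Y)\langle q\rangle.
\end{equation}
By Poincar\'e duality, the first arrow is a class of degree $d+1$ and twist $d-p$ with compact support on $W$. The second arrow is a cycle class on $W\times Y$. Choose a smooth projective compactification $X$ of $W$, and let $\Gamma$ be the closure of a representing cycle. This proves (1).

Put $B=RM(W)\langle-p\rangle[-m]$. It has weights $\le-m$ since $W$ is smooth. Since $W$ is affine, $H_b(W)=0$ for $b>d$, so $H^j(B)=0$ for $j<-1$. By (\ref{eq:factor}) and lemma~\ref{lemma:bottom}, $R(\xi)$ factors through a class $\tilde u:\Q\to N[1]$, where $N=H_d(W)(-p)$ has weights $\le-m-1$. Hence
$$r_i(\xi)=\beta_i\circ\tilde u,\qquad\beta_i\in\Ext^{i-1}(N,H^{2n-m-i}(Y)(n)).$$
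Let $N'\subseteq N$ be the part of weights $\le-m-2$, let $A=N/N'$, and let $u$ be the image of $\tilde u$. The target of $\beta_i$ is pure of weight $-m-i$. By lemma~\ref{lemma:weights}, $\beta_i$ vanishes on $N'$, so it comes from a class $\gamma_i$ on $A$. The weights of the source and target of $\gamma_i$ differ by exactly $i-1$, and the same lemma decomposes it.
\end{proof}

\section{Mixed coefficients}

To obtain relations as well as generators, we need a version of (\ref{eq:factor}) in which the target is not pure. Let us call $T\in DM$ a {\em source of level $d$} if it is a summand of $M(Z)\langle-p\rangle$, where $Z$ is a divisor with simple normal crossings in a smooth affine variety of dimension $\le d+2p+1$. For example, $\Q[m]$ is a source of level $m$ for $m\ge 0$.

\begin{thm}\label{thm:mixed}
Let $T$ be a source of level $d$, and let $K\in DM_{\le0}$. Then every morphism $f:T\to K$ factors through an object $B\in DM_{\le0}$ such that $H^j(RB)=0$ for $j<-d-1$.
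\end{thm}

\begin{lemma}\label{lemma:step}
Let $T$ be a source of level $d$, and let $g:T\to P$ be a morphism to a Chow motive. Then there exist a split epimorphism $T_0\to T$ and a triangle
$$T_1[-1]\xrightarrow{\partial}T_0\to B_0\to T_1$$
such that
\begin{enumerate}
\item the composite $T_0\to T\to P$ extends to $B_0$,
\item $B_0\in DM_{\le0}$ and $H^j(RB_0)=0$ for $j<-d-1$,
\item $T_1$ is a source of level $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset V$ and $p$ be as in the definition of a source. Multiplying $Z$ and $V$ by a power of $\Theta$ lets us increase $p$ at will. So we can assume that $P$ is a summand of $M(Y)\langle-p\rangle$ with $Y$ smooth and projective. Take $T_0=M(Z)\langle-p\rangle$ and $B_0=M(W)\langle-p\rangle$, where $W$ is given by theorem~\ref{thm:extend}. Then (1) holds, and so does (2), because $W$ is smooth and affine of dimension $\le d+2p+1$.

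For (3), consider the divisor with simple normal crossings
$$Z'=(W\times\{0,1\})\cup(Z\times\Aff^1)\ \subset\ W\times\Aff^1.$$
It is the union of $W\times\{1\}$ and $Z''=(W\times\{0\})\cup(Z\times\Aff^1)$, which meet in $Z\times\{1\}$. Therefore the cone of $M(Z'')\to M(Z')$ is isomorphic to the cone of $M(Z)\to M(W)$. The projection $Z''\to W$ is an $\Aff^1$-homotopy equivalence, and it extends to $Z'$. So this cone is a summand of $M(Z')$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:mixed}]
Suppose that $K\in DM_{[-r,0]}$. We use induction on $r$, for all $d$ at once. The case $r=0$ is contained in the lemma.

For $r>0$, choose a triangle (\ref{eq:wt}), with maps $\alpha:K'\to K$ and $\pi:K\to P$. Apply the lemma to $\pi f$. It suffices to factor the composite $f_0:T_0\to T\to K$. By (1) we have $\pi f_0\partial=0$. Hence
$$f_0\partial=\alpha\delta\quad\text{for some}\quad\delta:T_1[-1]\to K'.$$
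The induction hypothesis applies to $\delta[1]:T_1\to K'[1]$. It gives a factorization of $\delta$ as
$$T_1[-1]\xrightarrow{\delta'}B_1[-1]\xrightarrow{\delta''}K',$$
where $B_1\in DM_{\le0}$ and $H^j(RB_1)=0$ for $j<-d-2$. Let $B$ be the cone of
$$(\partial,-\delta'):T_1[-1]\to T_0\oplus B_1[-1].$$
The morphism $(f_0,\alpha\delta''):T_0\oplus B_1[-1]\to K$ vanishes on $T_1[-1]$. So it factors through $B$, and then so does $f_0$. The octahedral axiom gives a triangle $B_1[-1]\to B\to B_0$. Its outer terms have the two required properties, and therefore $B$ has them.
\end{proof}

\section{The Koszul property}

A connected graded $\Q$-algebra $A$ is {\em Koszul} if $\Tor^A_q(\Q,\Q)$ is concentrated in degree $q$ for every $q$. In particular, it is generated in degree one with quadratic relations. No finiteness is assumed. We grade $E$ and $\Lambda$ by cohomological degree.

The functor $R:DM\to D$ is conjectured to be an equivalence. {\em Throughout this section we assume that it is full.}

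\begin{thm}\label{thm:koszul}
If $R$ is full, then the algebras $E$ and $\Lambda$ are Koszul. Moreover, for each $m\ge1$ the $\Lambda$-module $E^{(m)}=\bigoplus_{i\ge1}E^i_{m+i}$ has a free resolution whose $q$th term is generated in degree $q+1$.
\end{thm}

\begin{cor}
If $R$ is full and $\Lambda^{c+1}=0$, then $\N$ has cohomological dimension at most $c+1$.
\end{cor}

We begin by carrying theorem~\ref{thm:mixed} over to $D$. This is the only step which uses fullness directly.

\begin{lemma}\label{lemma:transfer}
Let $K\in D$ have weights $\ge m\ge1$. Then every morphism $K\to\Q$ factors through $N[-1]$ for some $N\in\N$ of weights $\ge m+1$.
\end{lemma}

\begin{proof}
Consider the class of summands of objects of $R(DM_{\le0})$. It contains $A[i]$ whenever $A$ is pure of weight $w$ and $w+i\le0$. It is closed under extensions: the connecting morphism of an extension can be extended by zero to the complementary summands, and then lifted to $DM$ by fullness. So it contains every object of weights $\le0$.

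In particular, $K^\vee[m]$ is a summand of $R(K_0)$ for some $K_0\in DM_{\le0}$. The given morphism dualizes to $\Q[m]\to K^\vee[m]\to R(K_0)$, and we lift this to $DM$. By theorem~\ref{thm:mixed}, $\Q\to K^\vee$ factors through an object $RB[-m]$ to which lemma~\ref{lemma:bottom} applies. Now dualize back.
\end{proof}

From now on we work with arbitrary representations of $G$, and write $H^*(L)=H^*(U,L)$. This is a graded $E$-module. The representation $C$ is injective, and $\Hom_G(N,C)=\Hom_{G_0}(N,\Q)$. Put $J=C/\Q$, so that $H^q(J)=E^{q+1}$ for $q\ge0$. If $N$ has positive weights, then
\begin{equation}\label{eq:J}
\Ext^1(N,\Q)=\Hom_G(N,J).
\end{equation}
Let $J_m\subseteq J$ be the largest subrepresentation of weights $\ge m+1$. Thus $J=J_0\supseteq J_1\supseteq\cdots$.

\begin{lemma}\label{lemma:strands}
For $m\ge1$ and $q\ge0$, the map $H^q(J_m)\to E^{q+1}$ is injective, and its image is the part of weight $\ge m+q+1$.
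\end{lemma}

\begin{proof}
By (\ref{eq:cobar}) the source has weights $\ge m+q+1$. So we must show that
$$\Ext^q(A,J_m)\to\Ext^{q+1}(A,\Q)$$
is bijective for each pure motive $A$ of weight $\ge m+q+1$. By (\ref{eq:J}), the motive $N$ of lemma~\ref{lemma:transfer} can always be taken to be a subobject of $J_m$, with its tautological map $\epsilon_N:N[-1]\to\Q$. Applying that lemma to $K=A[-q-1]$ gives surjectivity.

An element of the kernel is represented by a morphism $b:A[-q-1]\to N[-1]$, where $N\subseteq J_m$ is finite dimensional and $\epsilon_Nb=0$. The cone $K$ of $b$ has weights $\ge m$, and $\epsilon_N$ extends to it. By lemma~\ref{lemma:transfer}, the extension factors through $\epsilon_{N'}$ for some $N'\subseteq J_m$. We obtain $h:N\to N'$ with $h[-1]\circ b=0$ and $\epsilon_{N'}\circ h[-1]=\epsilon_N$. By (\ref{eq:J}), the second equation says that $h$ is compatible with the inclusions in $J$. The first then shows that $b$ is zero in $\Ext^q(A,J_m)$.
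\end{proof}

Call a representation $L$ {\em linear of weight $w$} if $H^i(L)$ is pure of weight $w+i$ for all $i$. There are three examples which matter.
\begin{enumerate}
\item[(a)] $C$ is linear, with $H^*(C)=\Q$.
\item[(b)] For $m\ge1$, lemma~\ref{lemma:strands} gives $H^q(J_m/J_{m+1})=E^{q+1}_{m+q+1}$. So $J_m/J_{m+1}$ is linear, and its cohomology is the $\Lambda$-module $E^{(m)}$ with degrees lowered by one.
\item[(c)] Let $\Pi\subseteq C$ be the preimage of $J_1$. By lemma~\ref{lemma:strands}, the map $E\to H^*(\Pi)$ is surjective with kernel $\bigoplus_{w>i}E^i_w$. So $H^*(\Pi)\cong\Lambda$.
\end{enumerate}

\begin{lemma}\label{lemma:linear}
If $L$ is linear, then the $\Lambda$-module $H^*(L)$ has a free resolution whose $q$th term is generated in degree $q$.
\end{lemma}

\begin{proof}
Let $L$ be linear of weight $w$, and put $L_0=H^0(L)$. The inclusion $L_0\to L_0\otimes C$ extends to an embedding $L\subseteq L_0\otimes C$. The space of $U$-invariants of the cokernel is $H^1(L)$, which has weight $w+1$. The image of $L_0\otimes\Pi$ in this cokernel is a quotient of $L_0\otimes J_1$, so it has weights $\ge w+2$. It therefore has no $U$-invariants, and must be zero. Thus $L_0\otimes\Pi\subseteq L$.

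The quotient $L'=L/(L_0\otimes\Pi)$ has weights $\ge w+1$. So the maps $H^i(L)\to H^i(L')$ vanish by (\ref{eq:cobar}), and we get exact sequences
$$0\to H^{i-1}(L')\to L_0\otimes\Lambda^i\to H^i(L)\to0.$$
They show that $H^*(L)$ is generated in degree zero, that $L'$ is linear of weight $w+1$, and that the module of relations is $H^*(L')$ with degrees raised by one. Now repeat the argument with $L'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:koszul}]
Lemma~\ref{lemma:linear}, applied to (a) and (b), gives the assertions about $\Lambda$ and $E^{(m)}$. We pass to $E$ by a change of rings argument, as in \cite{P1}. As a $\Lambda$-module,
$$E=\Lambda\oplus\bigoplus_{m\ge1}E^{(m)}.$$
So $\Tor^\Lambda_q(E,\Q)$ is concentrated in degree $q+1$ for $q\ge1$, and the kernel $I$ of $E\otimes_\Lambda\Q\to\Q$ is concentrated in degree one. In particular, $E$ acts on these spaces through its augmentation. Consider the spectral sequence
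$$\Tor^E_s(\Q,\Tor^\Lambda_q(E,\Q))\Rightarrow\Tor^\Lambda_{s+q}(\Q,\Q).$$

Suppose inductively that $\Tor^E_s(\Q,\Q)$ is concentrated in degree $s$ for $s<n$. The differentials leaving the position $(n,0)$ end at positions $(n-r,r-1)$ with $r\ge2$. These terms are concentrated in degree $n$, and so is the abutment. Therefore $\Tor^E_n(\Q,E\otimes_\Lambda\Q)$ is concentrated in degree $n$. The exact sequence
$$\Tor^E_n(\Q,E\otimes_\Lambda\Q)\to\Tor^E_n(\Q,\Q)\to\Tor^E_{n-1}(\Q,\Q)\otimes I$$
completes the induction.
\end{proof}

\section{The $K$-theory of the ground field}

We drop the assumption on $R$, and look at theorem~\ref{thm:main} when $Y$ is a point. Let $\xi\in\HM^i(k,\Q(n))$ with $2\le i\le n$, and put $m=2n-i$. The theorem produces a neighborhood $W$ of the sphere $Z=\partial\Delta^{m+1}$ in $\Delta^{m+1}$, together with a cycle $\Gamma\in CH^n(W)_\Q$ whose value on the fundamental class of $Z$ is $\xi$. In this case one can see it directly: $\xi$ comes from vector bundles on the affine scheme $Z$, and these extend to a neighborhood. Since
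$$\dim W=2n-i+1<2n,$$
we have $H^{2n}(W)=0$. So every class of degree at least two in the motivic cohomology of $k$ is the value of a {\em homologically trivial} algebraic cycle on a sphere.

Take for instance a symbol $\xi=\{a,b\}\in K_2(k)_\Q$. Then $W$ is a threefold containing a tetrahedron $Z$, and $\Gamma$ is a one-cycle on it. The group $H_2(Z)=\Q$ has weight zero, so it dies in $H_2(W)$. The class $\tilde u$ is that of the extension
$$0\to H_3(W)\to H_3(W,Z)\to\Q\to0,$$
and $\beta_2\in\Ext^1(H_3(W),\Q(2))$ is the Abel--Jacobi class of $\Gamma$. By its definition, the regulator of $\{a,b\}$ is a product of two Kummer extensions, passing through the weights $0,-2,-4$. We have written it as a product through the weights $0,-3,-4$, whose last factor comes from an ordinary cycle on a threefold.

\end{document}
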